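\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[T]{Remark}

\begin{document}

\title[Rates of mixing without coupling]{Rates of mixing for hyperbolic structures\\ without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alves and Pinheiro that bounds the correlations of an invertible system with a hyperbolic product structure in terms of the tail of its recurrence time. Polynomial, stretched exponential and exponential tails are treated together. The coupling of two orbits is replaced by one subtraction in a scalar renewal equation.
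\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the statistical behavior of a map $f$ with an invariant probability $\mu$ depends on how fast it forgets its initial state. For observables $\varphi$ and $\psi$, this is measured by the \emph{correlation function}
\[
\mathcal C_n(\varphi,\psi;\mu)=\left|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\right|.
\]
On a mixing Axiom A attractor with its SRB measure, the correlations of H\"older observables decay exponentially \cite{B}. Young extended this to invertible systems that return exponentially fast to a set with a product structure \cite{Y1}, and obtained slower rates for non-invertible systems \cite{Y2}. Alves and Pinheiro \cite{AP} proved the slower rates in the invertible case. Their proof starts from the mixing and the regular invariant density of a quotient tower. It then repeats Young's coupling of two orbits with control of the constants, and uses a lemma of Gou\"ezel \cite{G} for stretched exponential tails.

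Other approaches have appeared since. Melbourne and Terhesiu \cite{MT} use operator renewal theory on truncated towers. Korepanov, Kosloff and Melbourne \cite{KKM} give the simplest self-contained argument we know: they prove a recurrence estimate for regular densities on the tower, and use it to cut any two such densities into matching pieces. Both papers reach invertible maps by a method of Gou\"ezel, under an expansion hypothesis that is not made in \cite{AP}. A third approach, due to Zweim\"uller \cite{Z} and Korepanov \cite{K}, represents the dynamics by a renewal Markov chain. Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM1,CDKM2} study this chain through the meeting time of two copies. The rate then comes from a coupling theorem for renewal processes, such as Lindvall's \cite{L}.

We follow the third approach as far as the Markov chain, proving everything we use, and then obtain the rate directly. The error $v$ in the renewal theorem satisfies two classical convolution identities, $v=p*v$ and $y*v=0$, where $p$ and $y$ are probability vectors. Subtracting a small multiple of a translate of the second from the first leaves a kernel of $\ell^1$ norm \emph{less than one}, and the rate follows by induction. This computation, in Section~\ref{s.subtraction}, does the work of the coupling or spectral arguments in the papers above. No information on the mixing of the tower or the regularity of its invariant density is needed. Besides the definition of $\mu$, we only use textbook facts, such as the theorems of Birkhoff and Baire.

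\subsection{Hyperbolic structures}\label{s.structures}
We recall the setting of \cite{AP}. Let $f$ be an invertible map of a Riemannian manifold $M$, and write $\leb_\gamma$ for the volume on a submanifold $\gamma$. A closed embedded disk is \emph{unstable} if $\dist(f^{-n}x,f^{-n}y)\to0$ exponentially fast for each pair of its points, with no uniformity required. \emph{Stable} disks are defined using $f^n$.

Let $\Gamma^u$ and $\Gamma^s$ be families of pairwise disjoint unstable, respectively stable, $C^1$ disks of complementary dimensions, each parametrized $C^1$ continuously by a compact set. Suppose that every $\gamma^u\in\Gamma^u$ crosses every $\gamma^s\in\Gamma^s$ exactly once, at an angle bounded away from zero. The compact set $\Lambda=(\bigcup\gamma^u)\cap(\bigcup\gamma^s)$ is then said to have a \emph{hyperbolic product structure}. Replacing $\Gamma^s$ by a subfamily of the same kind gives an \emph{$s$-subset}, and doing so with $\Gamma^u$ gives a \emph{$u$-subset}. The leaves through $x\in\Lambda$ are denoted $\gamma^u(x)$ and $\gamma^s(x)$.

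\begin{itemize}
\item[(P$_1$)] There are countably many disjoint $s$-subsets $\Lambda_i$, $i\in I$, which cover $\leb_\gamma$ almost all of $\Lambda\cap\gamma$ for each $\gamma\in\Gamma^u$. There are integers $R_i\ge1$ such that $f^{R_i}\Lambda_i$ is a $u$-subset and, for $x\in\Lambda_i$,
\[
f^{R_i}\gamma^s(x)\subset\gamma^s(f^{R_i}x),\qquad f^{R_i}\gamma^u(x)\supset\gamma^u(f^{R_i}x).
\]
\end{itemize}
As usual, $f$ may have singularities, it being understood that $f,\dots,f^{R_i}$ are $C^1$ diffeomorphisms near $\Lambda_i$. Put $R=R_i$ and $f^R=f^{R_i}$ on $\Lambda_i$. Let $s(x,y)$ be the first $n\ge0$ for which $(f^R)^nx$ and $(f^R)^ny$ lie in different sets $\Lambda_i$. The other conditions involve constants $C>0$ and $0<\beta<1$.
\begin{itemize}
\item[(P$_2$)] $\dist(f^nx,f^ny)\le C\beta^n$ for $y\in\gamma^s(x)$ and $n\ge0$.
\item[(P$_3$)] For $\gamma,\gamma'\in\Gamma^u$, sliding along stable leaves takes $\leb_{\gamma'}|\Lambda$ to a measure with a positive density $J$ with respect to $\leb_\gamma|\Lambda$, and $\log(J(x)/J(y))\le C\beta^{s(x,y)}$.
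\item[(P$_4$)] For $x,y\in\Lambda_i$ on one unstable leaf, the Jacobian of $f^R$ along that leaf satisfies
\[
\log\frac{\det D(f^R)^u(x)}{\det D(f^R)^u(y)}\le C\beta^{s(f^Rx,f^Ry)}.
\]
\end{itemize}
A product formula for $J$ is also assumed in \cite{AP}. We shall not need it.

\subsection{The tower and its diameters}
Let $\Lambda_\infty$ be the set where all iterates of $f^R$ are defined, and let
\[
\Delta=\{(x,\ell):x\in\Lambda_\infty,\ 0\le\ell<R(x)\}.
\]
The tower map is $F(x,\ell)=(x,\ell+1)$, where $(x,R(x))$ stands for $(f^Rx,0)$. The projection $\pi(x,\ell)=f^\ell x$ satisfies $\pi\circ F=f\circ\pi$. If $x\in\Lambda_i$, we call $(i,\ell)$ the \emph{label} of $(x,\ell)$. Write $\xi_t(z)$ for the label of $F^tz$, and $Q_k(z)$ for the set of points with the same $\xi_0,\dots,\xi_k$ as $z$. Define
\[
\delta_k=\sup\big\{\dist(f^\ell x,f^\ell y):(x,\ell)\in\Delta,\ (y,\ell)\in Q_k(x,\ell),\ y\in\gamma^u(x)\big\}.
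\]
This nonincreasing sequence is the one in \cite[Section 1.2]{AP}, written in tower notation. We have discarded the points outside $\Lambda_\infty$, which can only make it smaller.

\subsection{Main results}
Suppose that $\leb_\gamma(\Lambda\cap\gamma)>0$ and that $R$ is $\leb_\gamma$-integrable. The SRB measure of the structure is defined as follows; see \cite[Section 2]{Y1}. There is an $f^R$-invariant probability $\nu_0$ on $\Lambda$, with $\int R\,d\nu_0<\infty$, whose conditional measures on the leaves of $\Gamma^u$ are absolutely continuous. Normalizing the product of $\nu_0$ with counting measure gives an $F$-invariant probability $\nu$ on $\Delta$, and $\mu=\pi_*\nu$.

Let $H_\eta$ be the space of bounded $\eta$-H\"older functions on $M$. Boundedness is automatic for compact $M$, and is also used in \cite{AP}. The following is the main theorem of that paper, \cite[Theorem B]{AP}.

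\begin{maintheorem}[Alves--Pinheiro]\label{t.A}
Let $\Lambda$ satisfy {\rm(P$_1$)--(P$_4$)}, let $\gcd\{R_i\}=1$, and let $\gamma\in\Gamma^u$ have $\leb_\gamma(\Lambda\cap\gamma)>0$. Take $\varphi,\psi\in H_\eta$.
\begin{enumerate}
\item If $\leb_\gamma\{R>n\}\lesssim n^{-\alpha}$ with $\alpha>1$, then $\mathcal C_n(\varphi,\psi;\mu)\lesssim\max\{n^{1-\alpha},\delta_n^\eta\}$.
\item If $\leb_\gamma\{R>n\}\lesssim e^{-cn^\zeta}$ with $c>0$ and $0<\zeta\le1$, then $\mathcal C_n(\varphi,\psi;\mu)\lesssim\max\{e^{-c'n^\zeta},\delta_n^\eta\}$ for some $c'>0$.
\end{enumerate}
\end{maintheorem}

To treat both cases together, call a sequence \emph{small} if it is $O(n^{1-\alpha})$ in case (1), or $O(e^{-c'n^\zeta})$ for some $c'>0$ in case (2). A random variable $Z\ge0$ has a \emph{small tail} if $\PP(Z>n)$ is small. Finite sums of such variables have small tails.

If $\delta_n$ does not tend to zero, then it is bounded away from zero and Theorem~\ref{t.A} is trivial. So Theorem~\ref{t.A} follows from part (b) of the next result, whose hypotheses we assume in the rest of the paper.

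\begin{maintheorem}\label{t.B}
In the setting of Theorem~\ref{t.A}, suppose that $\delta_n\to0$.
\begin{enumerate}
\item[(a)] There is a small sequence $r_n$ such that $\mathcal C_n(\varphi,\psi;\mu)\lesssim r_n+\delta_{2[n/4]}^\eta$. This holds even if the disks of $\Gamma^u$ are not assumed to contract in the past.
\item[(b)] If all disks of $\Gamma^u$ are unstable, as required in Section~\ref{s.structures}, then $\mathcal C_n(\varphi,\psi;\mu)$ is small.
\end{enumerate}
\end{maintheorem}

\begin{Remark}
The argument of \cite[Section 3.1]{AP} leaves an error $\delta_k^\eta$ with $k\le n/4$, so part (a) already contains what that argument gives. It is also the version suited to examples with a neutral fixed point, whose leaf contracts subexponentially in the past. We include part (b), proved in Section~\ref{s.remove}, to obtain Theorem~\ref{t.A} exactly as stated, with index $n$ and no regularity assumption on the sequence $\delta_n$.
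\end{Remark}

\section{Symbolic schemes}

\subsection{Itineraries}
Let $\Sigma=I^{\{0,1,\dots\}}$, with shift $\sigma$. The \emph{itinerary} $\iota(x)\in\Sigma$ of $x\in\Lambda_\infty$ lists the sets $\Lambda_i$ visited by its $f^R$-orbit. A \emph{word} is a nonempty finite string $w=i_1\cdots i_r$ of letters of $I$. We set $R(w)=R_{i_1}+\dots+R_{i_r}$, and write $[w]\subset\Sigma$ for the cylinder of $w$. Let $\Lambda_w$ be the compact set of points whose $f^R$-orbit begins by visiting $\Lambda_{i_1},\dots,\Lambda_{i_r}$. By (P$_1$), points of $\Lambda$ on one stable leaf belong to the same sets $\Lambda_w$.

\begin{Lemma}\label{l.coding}
Let $\gamma'\in\Gamma^u$.
\begin{enumerate}
\item $\iota$ maps $\gamma'\cap\Lambda_\infty$ bijectively onto $\Sigma$. Hence two points of $\Lambda_\infty$ have the same itinerary exactly when they lie on the same stable leaf.
\item For each word $w$ there is $\gamma''\in\Gamma^u$ with $f^{R(w)}(\gamma'\cap\Lambda_w)=\gamma''\cap\Lambda$.
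\item $\diam\pi F^jQ_{j+k}(z)\le C\beta^j+\delta_k$ for all $z\in\Delta$ and $j,k\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (P$_1$), the set $f^{R_i}(\gamma'\cap\Lambda_i)=f^{R_i}\gamma'\cap f^{R_i}\Lambda_i$ is a nonempty union of sets $\gamma''\cap\Lambda$. By induction, all the compact sets $\gamma'\cap\Lambda_w$ are nonempty. So every itinerary occurs on $\gamma'$, and it occurs only once because $\delta_k\to0$. This proves (1). If the union involved two leaves, each would contain a point with a given itinerary $\omega$, and $i\omega$ would occur twice on $\gamma'$. This proves (2) for letters, and hence for words.

For (3), take $(x,\ell),(x',\ell)\in Q_{j+k}(z)$ and let $y=\gamma^u(x)\cap\gamma^s(x')$. Then $f^{\ell+j}y$ is within $C\beta^j$ of $f^{\ell+j}x'$ by (P$_2$), and within $\delta_k$ of $f^{\ell+j}x$ by (2).
\end{proof}

By (P$_1$) and the nonsingularity of $f^R$ along leaves, $\Lambda_\infty$ has full volume in each $\gamma'\cap\Lambda$. Thus $\iota$ identifies each of these sets with $\Sigma$, up to a null set. Sliding along stable leaves becomes the identity, $f^R$ becomes $\sigma$, and $s$ becomes the first index at which two sequences differ. For a positive function $h$ on $\Sigma$, put
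\[
L(h)=\sup_{\omega\ne\omega'}\beta^{-s(\omega,\omega')}\,|\log h(\omega)-\log h(\omega')|.
\]
Let $m$ be the image under $\iota$ of $\leb_\gamma|\Lambda$, normalized to be a probability. By (P$_3$), the image of the volume on any other leaf has a density with respect to $m$ for which $L\le C$. In particular $\iota_*\nu_0\ll m$. Changing variables by $f^{R_i}$ on $\gamma\cap\Lambda_i$ and using (P$_4$), we also get positive functions $g_i$ with
\begin{equation}\label{e.dist}
\sigma_*(m|[i])=g_i\,m,\qquad L(g_i)\le2C.
\end{equation}

\subsection{Independent words}
The next lemma is the regenerative decomposition of \cite{Z,K}. The estimate on densities in its proof comes from \cite[Section 3]{KKM}.

\begin{Lemma}\label{l.words}
There is a random word $W$, equal to each word with positive probability, such that the concatenation $W_1W_2\cdots$ of independent copies of $W$ has law $m$. The variable $T=R(W)$ obeys the tail bound assumed for $R$, possibly with a smaller $c$.
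\end{Lemma}

\begin{proof}
Let $A=(2C+1)/(1-\beta)$ and $\ve=e^{-A}/A$. Let $\mathcal D$ be the set of probability densities $h$ with respect to $m$ such that $L(h)\le A$. They satisfy $e^{-A}\le h\le e^A$. Under $hm$, with $h\in\mathcal D$, the first letter is $i$ with probability
\[
q_h(i)=\int_{[i]}h\,dm,\qquad 0<q_h(i)\le e^Am[i].
\]
Given this letter, the remaining sequence has density $\tilde h(\omega)=g_i(\omega)h(i\omega)/q_h(i)$. By \eqref{e.dist}, $L(\tilde h)\le2C+\beta A=A-1$, and so $\tilde h\ge e^{-A}=A\ve$. For $t\ge A\ve$, the derivative of $\log(t-\ve)$ with respect to $\log t$ is $t/(t-\ve)\le A/(A-1)$. Hence $h_i=(\tilde h-\ve)/(1-\ve)$ belongs to $\mathcal D$. Writing $w_*$ for the push-forward by $\omega\mapsto w\omega$, we have shown that
\begin{equation}\label{e.split}
hm=\sum_iq_h(i)\;i_*\big(\ve m+(1-\ve)h_im\big).
\end{equation}

Starting from $h=1$, repeatedly draw a letter $i$ with law $q_h$ and replace $h$ by $h_i$. Let $W$ consist of the first $G$ letters drawn, where $G$ is independent of the letters and $\PP(G=r)=\ve(1-\ve)^{r-1}$ for $r\ge1$. Iterating \eqref{e.split} gives $m=\sum_w\PP(W=w)\,w_*m$, since the remainder after $r$ steps has mass $(1-\ve)^r$. Applying this identity $r$ times shows that $m$ agrees with the law of $W_1W_2\cdots$ on cylinders of length $r$. Finally, given the earlier letters, each letter has law at most $e^Am[\,\cdot\,]$. So the tail bound follows from Lemma~\ref{l.sums}, on sums with a geometric number of terms.
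\end{proof}

\subsection{Mixing of the labels}
Let $\tau=\EE T<\infty$, and let $Y$ be a random variable with
\[
\PP(Y=k)=\PP(T>k)/\tau,\qquad k\ge0.
\]
Both $T$ and $Y$ have small tails. The possible values of $T$ form the additive semigroup generated by the $R_i$. Since $\gcd\{R_i\}=1$, there is $N\ge1$ such that
\begin{equation}\label{e.N}
\PP(T=k)>0\quad\text{for all }k\ge N.
\end{equation}
For $n\in\ZZ$, let $u_n$ be the probability that $n$ is one of $0,T_1,T_1+T_2,\dots$, where the $T_j$ are independent copies of $T$. The following estimate is proved in Appendix~\ref{s.app}.

\begin{T}\label{t.renewal}
There is an integer random variable $S\ge0$ with a small tail such that $|u_n-1/\tau|\le\PP(S>n)$ for all $n\in\ZZ$.
\end{T}

We transfer it to the tower through the Markov chain of \cite{K,CDKM1}.

\begin{Proposition}\label{p.mixing}
There is a small sequence $\rho_n$ such that
\[
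|\cov_\nu(\Psi,\Phi)|\le\rho_n\|\Psi\|_\infty\|\Phi\|_\infty
\]
whenever $\Psi$ is a bounded measurable function of $\xi_0,\dots,\xi_t$ and $\Phi$ is a bounded measurable function of $\xi_{t+n},\xi_{t+n+1},\dots$, for some $t\ge0$.
\end{Proposition}

\begin{proof}
Consider the Markov chain whose states are the pairs $(w,\ell)$ with $w$ a word and $0\le\ell<R(w)$. It moves from $(w,\ell)$ to $(w,\ell+1)$ if this is a state, and otherwise to $(W,0)$, with a fresh copy of $W$. Let $P$ be its transition matrix. We start the chain with the stationary law $\lambda(w,\ell)=\PP(W=w)/\tau$. Under $\lambda$, both $\ell$ and the remaining time $e=R(w)-1-\ell$ are distributed as $Y$.

Take $S$, $Y$ and a copy $Y'$ of $Y$ to be independent. From a state $x$ with remaining time $e<n$, a new word begins at time $e+1$. Therefore $P^n(x,(w,\ell))=u_{n-1-e-\ell}\,\PP(W=w)$ for every state $(w,\ell)$, and Theorem~\ref{t.renewal} gives
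\[
\|P^n(x,\cdot)-\lambda\|_1=\tau\,\EE|u_{n-1-e-Y}-1/\tau|\le\tau\,\PP(S+Y+e\ge n).
\]
If $e\ge n$, the norm is at most $2$ and the last probability is $1$. Hence
\[
\sum_x\lambda(x)\|P^n(x,\cdot)-\lambda\|_1\le\rho_n:=2\tau\,\PP(S+Y+Y'\ge n),
\]
and $\rho_n$ is small. By the Markov property, the required covariance bound holds for functions of the chain. In particular, the chain is ergodic.

Each word $w=i_1\cdots i_r$ \emph{spells} the $R(w)$ labels
\[
(i_1,0),\dots,(i_1,R_{i_1}-1),\ \dots,\ (i_r,0),\dots,(i_r,R_{i_r}-1).
\]
Assign these, in order, to the states $(w,0),\dots,(w,R(w)-1)$. It remains to see that the labels of the chain have the same law as $(\xi_t)_{t\ge0}$ under $\nu$. A sequence of labels is determined by its first term $(i,\ell)$ and the sequence $\omega$ of subsequent letters. With positive probability the chain starts at level $\ell$ of the one-letter word $i$, and then $\omega$ has law $m$. Under $\nu$, given $\xi_0=(i,\ell)$, the law of $\omega$ is absolutely continuous with respect to $m$, by \eqref{e.dist} and $\iota_*\nu_0\ll m$. So the stationary law of $(\xi_t)$ is absolutely continuous with respect to the stationary ergodic law of the labels of the chain. By Birkhoff's theorem they coincide.
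\end{proof}

\section{Back to the manifold}

\subsection{Decay of correlations}
We prove Theorem~\ref{t.B}(a) by discretizing the observables, as in \cite{Y1,AP}. Let $k=[n/4]$ and
\[
d_k=\int\min\{1,\diam\pi F^kQ_{3k}(z)\}^\eta\,d\nu(z).
\]
Let $\varphi_k(z)$ be the infimum of $\varphi\circ\pi\circ F^k$ on $Q_{3k}(z)$, and define $\psi_k$ likewise. These functions are bounded uniformly in $k$, and differ from $\varphi\circ\pi\circ F^k$ and $\psi\circ\pi\circ F^k$ by $O(d_k)$ in $L^1(\nu)$. Moreover, $\psi_k$ depends on the labels up to time $3k$, and $\varphi_k\circ F^n$ on those from time $n\ge4k$ onwards. The invariance of $\nu$ and Proposition~\ref{p.mixing} give
\begin{equation}\label{e.main}
\mathcal C_n(\varphi,\psi;\mu)\lesssim|\cov_\nu(\psi_k,\varphi_k\circ F^n)|+d_k\lesssim\rho_k+d_k.
\end{equation}
By Lemma~\ref{l.coding}(3), $d_k\le(C\beta^k+\delta_{2k})^\eta$. This proves Theorem~\ref{t.B}(a).

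\subsection{Removing the diameter term}\label{s.remove}
For Theorem~\ref{t.B}(b) it suffices, by \eqref{e.main}, to show that $d_k$ is small. We now use backward contraction for the first time. Baire's theorem makes it uniform before each occurrence of a suitable word.

\begin{Lemma}\label{l.baire}
There are a word $b$ and $K\ge1$ such that, for all words $w$ and $0\le t\le R(w)$,
\[
\diam f^t(\Lambda_{wb}\cap\Lambda_\infty)\le2C\beta^t+2Ke^{-(R(w)-t)/K}.
\]
\end{Lemma}

\begin{proof}
Let $\Sigma^-$ be the space of left-infinite sequences of letters, and let $a\in\Sigma^-$. As $w$ runs over the finite suffixes of $a$, the sets $f^{R(w)}\Lambda_w$ are nested, compact and nonempty. Each is a union of sets $\gamma'\cap\Lambda$, so their intersection contains $\gamma_a\cap\Lambda$ for some $\gamma_a\in\Gamma^u$. Let $x(a,\omega)$ be the point of $\gamma_a$ with itinerary $\omega$, and put $x_n(a,\omega)=f^{-n}x(a,\omega)$. For each suffix $w$ of $a$, the point $x_{R(w)}(a,\omega)$ lies in $\Lambda_\infty$ and has itinerary $w\omega$. By Lemma~\ref{l.coding}(3), for $j>n$, the last $j$ letters of $a$ and the first $j$ letters of $\omega$ determine $x_n(a,\omega)$ to within $C\beta^{j-n}+\delta_{j-1}$. Hence each $x_n$ is continuous, and the sets
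\[
E_K=\big\{(a,\omega,\omega'):\dist(x_n(a,\omega),x_n(a,\omega'))\le Ke^{-n/K}\text{ for all }n\ge0\big\},\quad K=1,2,\dots,
\]
are closed. Since every $\gamma_a$ is unstable, they cover the completely metrizable space $\Sigma^-\times\Sigma\times\Sigma$. By Baire's theorem, some $E_K$ contains a product of three cylinders. Let $b^-$ and $b^+$ be words defining the first two. Comparing with a fixed element of the third, we find that
\begin{equation}\label{e.back}
\dist(x_n(a,\omega),x_n(a,\omega'))\le2Ke^{-n/K}\quad\text{if $a$ ends with $b^-$ and $\omega,\omega'\in[b^+]$.}
\end{equation}

Put $b=b^-b^+$. Two points of $\Lambda_{wb}\cap\Lambda_\infty$ have itineraries $wb^-\omega$ and $wb^-\omega'$ with $\omega,\omega'\in[b^+]$. Choose $a$ ending with $wb^-$, and let $r=R(wb^-)$. By Lemma~\ref{l.coding}(1), the two points lie on the stable leaves of $x_r(a,\omega)$ and $x_r(a,\omega')$. Now apply (P$_2$) twice, and \eqref{e.back} with $n=r-t$.
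\end{proof}

Let $B_k$ be the set of $z\in\Delta$ whose labels $\xi_{2k},\dots,\xi_{3k}$ do not contain the block spelled by $b$. If $z=(x,\ell)\notin B_k$ and $k\ge1$, then $Q_{3k}(z)\subset\Lambda_{wb}\times\{\ell\}$ for some word $w$ with $R(w)\ge\ell+2k$. Lemma~\ref{l.baire}, with $t=\ell+k$, gives
\[
d_k\le\nu(B_k)+(2C\beta^k+2Ke^{-k/K})^\eta.
\]
To bound $\nu(B_k)$, return to the chain in Proposition~\ref{p.mixing}. Let $W_1,\dots,W_G$ be the fresh words that it draws before it first draws $b$. Then $G$ is geometric and, given $G$, these words are independent copies of $W$ conditioned on $W\ne b$. The chain has spelled $b$ by the time
\[
H=Y+R(W_1)+\dots+R(W_G)+R(b),
\]
where $Y$ is the initial remaining time. By Lemma~\ref{l.sums}, $H$ has a small tail, and by stationarity $\nu(B_k)\le\PP(H>k)$. So $d_k$ is small. This proves Theorem~\ref{t.B}(b), and with it Theorem~\ref{t.A}.

\appendix
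\section{Rates for renewal sequences}\label{s.app}

\subsection{Geometric sums}
The following standard lemma (compare \cite[Section 4]{KKM}) is the only step that needs separate arguments for the two kinds of tail.

\begin{Lemma}\label{l.sums}
Let $\chi(t)$ be either $Kt^{-\kappa}$ with $\kappa>0$, or $Ke^{-ct^\zeta}$ with $c>0$ and $0<\zeta\le1$. Let $Z_1,Z_2,\ldots\ge0$ satisfy $\PP(Z_j>t\mid Z_1,\dots,Z_{j-1})\le\chi(t)$ for all $t>0$. Let $G\ge0$ be an integer variable, independent of the $Z_j$, with $\PP(G=r)\lesssim\theta^r$ for some $0<\theta<1$. Then $\PP(Z_1+\dots+Z_G>t)$ has a bound of the same form as $\chi$, with the same $\kappa$ or $\zeta$.
\end{Lemma}

\begin{proof}
In the first case, the probability is at most
\[
\sum_{r\ge1}\PP(G=r)\,r\chi(t/r)\lesssim t^{-\kappa}\sum_{r\ge1}\theta^rr^{1+\kappa}.
\]
In the second case, for $0<c'<c$, integrating the tail gives
\[
\EE\big(e^{c'Z_j^\zeta}\mid Z_1,\dots,Z_{j-1}\big)\le D:=1+\frac{Kc'}{c-c'}.
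\]
Choose $c'$ so that $\theta D<1$. Since $t\mapsto t^\zeta$ is subadditive, $\EE e^{c'(Z_1+\dots+Z_G)^\zeta}\lesssim\sum_r(\theta D)^r<\infty$. Now use Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{t.renewal}}\label{s.subtraction}
Rates in the renewal theorem are classical, and are usually obtained from Banach algebras \cite{R} or by coupling \cite{L}. The two identities below already appear in \cite{EFP}. We know of no earlier source for the way we combine them.

For $k,n\in\ZZ$, write $p_k=\PP(T=k)$, $y_k=\PP(Y=k)$ and $v_n=u_n-1/\tau$. Note that $|v_n|\le1$. Conditioning on $T_1$ gives $u_n=\sum_kp_ku_{n-k}$ for $n\ge1$. Splitting according to the last partial sum that does not exceed $n$ gives $\sum_{k\ge0}\PP(T>k)u_{n-k}=1$ for $n\ge0$. Since $p$ and $y$ are probability vectors, it follows that
\[
v_n=\sum_{k\ge1}p_kv_{n-k}\quad\text{and}\quad0=\sum_{k\ge1}y_{k-N}v_{n-k}\qquad\text{for }n\ge N.
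\]
Subtracting $\epsilon$ times the second identity from the first, we get
\begin{equation}\label{e.defective}
|v_n|\le\sum_{k\ge1}a_k|v_{n-k}|\quad\text{for }n\ge N,\qquad\text{where }a_k=|p_k-\epsilon y_{k-N}|.
\end{equation}
The total mass of this kernel is
\[
\theta=\sum_{k\ge1}a_k=1+\epsilon-2\epsilon\sum_{k\ge N}\min\{p_k/\epsilon,\,y_{k-N}\}.
\]
By \eqref{e.N}, the last sum increases to $1$ as $\epsilon\downarrow0$. Fix $0<\epsilon<1$ for which it exceeds $1/2$. Then $0<\theta<1$.

Take independent variables $G,Z_1,Z_2,\dots$ with $\PP(G=r)=(1-\theta)\theta^r$ for $r\ge0$ and $\PP(Z_j=k)=a_k/\theta$ for $k\ge1$. Put
\[
S=N+Z_1+\dots+Z_G.
\]
Since $a_k\le p_k+y_{k-N}$, the $Z_j$ have a small tail, and so does $S$ by Lemma~\ref{l.sums}. For $n<N$ we have $\PP(S>n)=1\ge|v_n|$. For $n\ge N$, conditioning on $G\ge1$ and on $Z_1$ gives
\[
\PP(S>n)=\sum_{k\ge1}a_k\,\PP(S>n-k).
\]
Comparing with \eqref{e.defective}, we obtain $|v_n|\le\PP(S>n)$ for all $n$, by induction. \qed

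\end{document}
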